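\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\def\e{\epsilon}
\def\limo{\lim_{\omega}}
\def\bN{{\mathbb N}}
\def\bA{{\bf A}}
\def\bB{{\bf B}}
\def\bP{{\bf P}}

\begin{document}

\title{Approximate Polymorphisms with Equal Marginals.\\ Repair and Its Failure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that an approximate polymorphism need not be close to any polymorphism,
even if all marginals of the test are equal. This happens over every alphabet
with at least three letters, and for a connected graph. We also prove a Repair
Theorem for powers of a large class of graphs. It implies that an almost proper
colouring of $K_q^n$, with any fixed number of colours, is close to a proper one.
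\end{abstract}

\tableofcontents

\section{Introduction}

A function $f:\Sigma^n\to\Sigma$ is a polymorphism of a predicate
$R\subseteq\Sigma^m$ if it maps the rows of every $m\times n$ matrix with columns
in $R$ to a tuple in $R$. It is an approximate polymorphism if it does so for most
matrices whose columns are drawn independently from a distribution $\mu$ on $R$.
Linearity testing (Blum, Luby and Rubinfeld \cite{BLR}) and the quantitative Arrow
theorem (Kalai \cite{Kal}) say, for particular predicates, that approximate
polymorphisms are close to exact ones. For general predicates this is false. In
the example of Chase, Filmus, Minzer, Mossel and Saurabh \cite{CFMMS} the marginals
of $\mu$ are different, so that $f$ can recognize which row it is reading.

Alekseev and Filmus \cite{AF} avoid this obstacle by correcting $f$ separately in
each row. The resulting $m$-tuple of functions is called a generalized
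polymorphism. They prove that such a correction exists for all Boolean predicates
and for the so-called flexible predicates over any finite alphabet. For monotone
Boolean predicates and for parity they prove more: if the marginals are equal,
then one corrected function serves all rows. Their work leaves open whether equal
marginals are always enough for this stronger conclusion.

In this paper we show that they are not. We give an explicit counterexample over
every alphabet with at least three letters (Theorem \ref{three}). We then show
that the conclusion fails for a connected graph, and for a flexible predicate
(Theorem \ref{main}). In these two examples the error of the test is exponentially
small in $n$, but the function agrees with each polymorphism on at most $1\%$ of
the inputs. The construction rests on a pair of graphs $G$, $H$ such that there are
almost homomorphisms from $G^n$ to $H$, but no homomorphisms at all
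(Theorem \ref{gap}).

We also prove a positive result for graphs. Friedgut and Regev \cite{FR},
building on \cite{DFR} and \cite{DMR}, proved that a set which spans few edges in
a power of a connected non-bipartite graph can be made independent by deleting a
small set of vertices. Applied to the classes of an almost proper colouring, their
theorem leaves a small set of vertices uncoloured. By Theorem \ref{gap} it may be
impossible to complete such a partial homomorphism. Our Repair Theorem
(Theorem \ref{repair}) gives a sufficient condition, in terms of the endomorphisms
of $G$, for every almost homomorphism from $G^n$ to any fixed graph to be close to
a homomorphism. The condition holds for complete graphs with arbitrary edge
weights and for vertex-transitive graphs with uniform weights.

The proof of the Repair Theorem takes an ultralimit and uses density points in the
limit space. This method of proving removal lemmas is due to Elek and Szegedy
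\cite{ES}. The exceptional points are coloured by limits of colours of typical
points, as in Austin and Tao \cite{AT} and Petrov \cite{Pet}. The idea of fixing
the unimportant coordinates at random is taken from \cite{AF}. There the rows
receive different random values. Here the values have to depend on the input
alone, and this is where the endomorphisms enter.

We do not settle the conjecture of \cite{AF} that a generalized polymorphism can
be found over every finite alphabet. Our examples show that its one-function form
is false. We do not treat the Boolean case of the one-function problem, and we do
not know whether the condition in the Repair Theorem is necessary.

\section{Analysis on the infinite power of a graph}

\subsection{Graph powers}

Graphs are finite and undirected, and may have loops. We write $a\sim b$ for
adjacency and regard an edge set as a symmetric set of ordered pairs. A
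{\bf weighting} of a graph is a symmetric probability measure $\mu$ whose support
is the edge set. Its marginal is denoted by $\pi$.

In this section $G$ is a connected non-bipartite graph on a set $V$, with a fixed
weighting $\mu$. Two words of the same finite or infinite length are adjacent if
they are adjacent in each coordinate. This defines the graphs $G^n$ and $G^{\bN}$.
We write $ux$ for the concatenation of two words and $x_{\leq j}$ for the first
$j$ letters of $x$. For a graph $H$, the {\bf defect} of a map $f:V^n\to V(H)$ is
$$\mu^n\{(x,y)\mid f(x)\not\sim f(y)\}\,.$$
The distance of two maps $f$ and $g$ is $\pi^n\{f\neq g\}$.

We use the following result, which is \cite[Theorem 2.1]{FR} for indicator
functions. It applies because the Markov chain $\mu(a,b)/\pi(a)$ is reversible,
irreducible and aperiodic.

\begin{proposition}[Friedgut--Regev, after \cite{DFR}]\label{junta}
For every $0<\e\leq 1/2$ there exist $\delta>0$ and $j\in\bN$ with the following
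property. If $B_1,B_2\subseteq V^n$ and $\mu^n(B_1\times B_2)\leq\delta$, then there
are sets $T_1,T_2\subseteq V^n$, depending only on a common set of at most $j$
coordinates, such that
$$\pi^n(B_1\setminus T_1)\leq\e\,,\qquad \pi^n(B_2\setminus T_2)\leq \e\,,\qquad
\mu^n(T_1\times T_2)\leq\e\,.$$
\end{proposition}

\subsection{Ultralimits of almost homomorphisms}\label{limit}

Let $\omega$ be a nonprincipal ultrafilter on $\bN$. Let $f_i:V^{n_i}\to V(H)$ be
maps whose defects tend to zero, where $n_i\to\infty$.

First we reorder the coordinates. Fix $l\geq2$. For all large $i$ we can apply
Proposition \ref{junta} with $\e=1/l$ to the sets $f_i^{-1}(\alpha)$ and
$f_i^{-1}(\beta)$, for each pair $\alpha\not\sim\beta$ of (possibly equal)
vertices of $H$. The number of coordinates involved is bounded in terms of $l$.
We list the coordinates obtained for $l=2$ first, then those for $l=3$, and so on.
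After this permutation there are numbers $k_l$ such that, for each $l$ and all
large $i$, the sets $T_1,T_2$ obtained for $\e=1/l$ depend only on the first $k_l$
coordinates.

For $w\in V^k$ and $\alpha\in V(H)$ let
$$p_w(\alpha)=\limo\,\pi^{n_i}\bigl(f_i(x)=\alpha \,\big|\, x_{\leq k}=w\bigr)\,.$$
Then $p_w$ is a probability vector and $p_w=\sum_{a\in V}\pi(a)p_{wa}$. By the
martingale convergence theorem $p_x=\lim_k p_{x_{\leq k}}$ exists for
$\pi^{\bN}$-almost all $x$, and $p_w$ is the average of $p_x$ over the words
beginning with $w$. Let
$$L(x)=\{\alpha\mid p_x(\alpha)>0\}\,,$$
and put $L(x)=V(H)$ where the limit does not exist.

Let $\widehat H$ be the graph on the nonempty subsets of $V(H)$ in which two sets
are adjacent if each element of the first is adjacent to each element of the second.

\begin{definition}
Let $K$ be a graph. A Borel map $\phi:V^{\bN}\to V(K)$ is a {\bf measurable
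homomorphism} if $\phi(x)\sim\phi(y)$ for $\mu^{\bN}$-almost all $(x,y)$.
\end{definition}

\begin{lemma}\label{lists}
The map $L$ is a measurable homomorphism to $\widehat H$.
\end{lemma}

\begin{proof}
Fix $\alpha\not\sim\beta$ and $l\geq2$. There are finitely many subsets of
$V^{k_l}$, so the sets $T_1,T_2$ for this pair are the same for $\omega$-almost all
$i$. We regard them as cylinder sets in $V^{\bN}$. Taking the ultralimit in
Proposition \ref{junta}, we get
$$\int_{x\notin T_1}p_x(\alpha)\,d\pi^{\bN}\leq\frac1l\,,\qquad
\int_{y\notin T_2}p_y(\beta)\,d\pi^{\bN}\leq\frac1l\,,\qquad
\mu^{\bN}(T_1\times T_2)\leq\frac1l\,.$$
Hence $\int p_x(\alpha)p_y(\beta)\,d\mu^{\bN}\leq 3/l$. Since $l$ is arbitrary, the
integral is zero.
\end{proof}

\subsection{Density points}

Let $\phi$ be a measurable homomorphism to a graph $K$. For a finite word $w$ let
$$q_w(\alpha)=\pi^{\bN}\{x\mid\phi(wx)=\alpha\}\,.$$
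We call $x\in V^{\bN}$ an {\bf $\alpha$-point} if $q_{x_{\leq j}}(\alpha)\to1$. By
L\'evy's zero--one law, for each finite word $w$ and $\pi^{\bN}$-almost all $x$,
the word $wx$ is a $\phi(wx)$-point.

We also need a colour at words which are not typical. Fix an ordering of $V(K)$.
For {\it every} $y\in V^{\bN}$ let $\phi^*(y)$ be the first $\alpha$ such that
$$\limsup_{j\to\infty} q_{y_{\leq j}}(\alpha)>0\,.$$
Such an $\alpha$ exists since $K$ is finite, and $\phi^*$ is a Borel map.

\begin{lemma}\label{dens}
\begin{description}
\item[(i)] If $u\sim v$ are finite words and $q_u(\alpha)+q_v(\beta)>1$, then
$\alpha\sim\beta$.
\item[(ii)] If $x$ is an $\alpha$-point and $x\sim y$, then $\alpha\sim\phi^*(y)$.
\end{description}
\end{lemma}

\begin{proof}
The pair $(u,v)$ has positive measure, so $\phi(ux)\sim\phi(vy)$ for
$\mu^{\bN}$-almost all $(x,y)$. With probability at least
$q_u(\alpha)+q_v(\beta)-1$ these two colours are $\alpha$ and $\beta$. This proves
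(i). For (ii), note that $q_{x_{\leq j}}(\alpha)+q_{y_{\leq j}}(\phi^*(y))>1$ for
some $j$, and apply (i).
\end{proof}

We say that a probability measure $\nu$ on $V$ is {\bf adjacent to $\pi$} if there
is a probability measure on the edges of $G$ with marginals $\pi$ and $\nu$. It
need not be symmetric or have full support.

The next lemma shows that $\phi^*$ is a homomorphism almost everywhere also for
certain measures which are singular to $\mu^{\bN}$.

\begin{lemma}[Change of Measure]\label{change}
Let $\kappa$ be a probability measure on the edges of $G$ whose second marginal
$\nu$ is adjacent to $\pi$. Let $u\sim v$ be finite words. Then
$\phi^*(uy)\sim\phi^*(vz)$ for $\kappa^{\bN}$-almost all $(y,z)$.
\end{lemma}

\begin{proof}
For a finite word $w$ let $r_w(\beta)=\nu^{\bN}\{z'\mid\phi^*(wz')=\beta\}$. Put
$\alpha=\phi^*(uy)$ and $\beta=\phi^*(vz)$. Almost surely $y\sim z$ and, by
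L\'evy's law for $\nu^{\bN}$, also $r_{vz_{\leq j}}(\beta)\to1$. Fix such a pair
$(y,z)$. By the definition of $\alpha$ there is a $j$ such that the adjacent words
$u'=uy_{\leq j}$ and $v'=vz_{\leq j}$ satisfy
$$q_{u'}(\alpha)+r_{v'}(\beta)>1\,.$$
Now choose $(x,z')$ by drawing its coordinates independently from a measure on the
edges with marginals $\pi$ and $\nu$. With probability $q_{u'}(\alpha)$ the word
$u'x$ is an $\alpha$-point. With probability $r_{v'}(\beta)$ we have
$\phi^*(v'z')=\beta$. So both events occur for some $x\sim z'$, and
Lemma \ref{dens}(ii) gives $\alpha\sim\beta$.
\end{proof}

\subsection{Approximation by finite homomorphisms}

\begin{definition}
The weighted graph $(G,\mu)$ is {\bf centred} if there is a random homomorphism
$h:G\to G$ such that, for every $a\in V$, the distribution of $h(a)$ is adjacent
to $\pi$.
\end{definition}

\begin{theorem}[Finite Approximation]\label{approx}
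Let $(G,\mu)$ be centred and let $\phi$ be a measurable homomorphism to $K$. For
every $\e>0$ there are $k\in\bN$ and a homomorphism $\psi:G^k\to K$ such that
$$\pi^{\bN}\{x\mid\phi(x)\neq\psi(x_{\leq k})\}\leq\e\,.$$
\end{theorem}

\begin{proof}
Let $h_1,h_2,\dots$ be independent copies of $h$, and for $a\in V$ put
$$y^a=(h_1(a),h_2(a),\dots)\,.$$
Since the distribution of $h(a)$ is adjacent to $\pi$, we can choose on the same
probability space a word $x^a\sim y^a$ with distribution $\pi^{\bN}$.

Let $k\geq1$. For $t\in V^k$ let $\beta_t$ be a colour maximizing $q_t$. We call
$t$ {\bf settled} if $q_t(\beta_t)>1/2$ and $tx^a$ is a $\beta_t$-point for every
$a\in V$. Define
$$\psi(t)=\begin{cases}\beta_t&\text{if $t$ is settled,}\\
\phi^*(ty^{t_1})&\text{otherwise,}\end{cases}$$
where $t_1$ is the first letter of $t$.

We claim that $\psi$ is almost surely a homomorphism. Let $s\sim t$.
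\begin{itemize}
\item If both words are settled, then $\beta_s\sim\beta_t$ by Lemma \ref{dens}(i).
\item If $s$ is settled and $t$ is not, then $sx^{t_1}$ is a $\beta_s$-point
adjacent to $ty^{t_1}$. Hence $\psi(s)\sim\psi(t)$ by Lemma \ref{dens}(ii).
\item For the remaining case, note that $(y^{s_1},y^{t_1})$ has distribution
$\kappa^{\bN}$, where $\kappa$ is the distribution of the edge $(h(s_1),h(t_1))$.
By Lemma \ref{change}, $\phi^*(sy^{s_1})\sim\phi^*(ty^{t_1})$ almost surely.
\end{itemize}
The graph $G^k$ has finitely many edges, so the claim follows.

Let $\e_k=\sum_{t\in V^k}\pi^k(t)(1-q_t(\beta_t))$. By L\'evy's law $\e_k\to0$. A
given word $t$ fails to be settled with probability at most
$(|V|+2)(1-q_t(\beta_t))$. Indeed, this is trivial if $q_t(\beta_t)\leq1/2$, and
otherwise it is the union bound over $a$. Therefore the expectation of
$\pi^{\bN}\{\phi(x)\neq\psi(x_{\leq k})\}$ is at most $(|V|+3)\e_k$. For large $k$
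some outcome has both required properties.
\end{proof}

\section{Stable and unstable predicates}

Let $\Sigma$ be a finite set, let $R\subseteq\Sigma^m$, and let $\mu$ be a
probability measure with support $R$ whose $m$ marginals are all equal to $\pi$.
Choose words $x^1,\dots,x^m\in\Sigma^n$ by drawing the columns
$(x^1_j,\dots,x^m_j)$ independently from $\mu$. The {\bf defect} of
$f:\Sigma^n\to\Sigma$ is the probability that $(f(x^1),\dots,f(x^m))\notin R$. The
{\bf polymorphisms} are the functions of defect zero. Distances are measured by
$\pi^n$.

\begin{definition}
The pair $(R,\mu)$ is {\bf stable} if for every $\e>0$ there is a $\delta>0$ such
that, for all $n$, every function of defect at most $\delta$ is within distance
$\e$ of a polymorphism.
\end{definition}

If $R$ is the edge set of a graph $G$, the polymorphisms are the homomorphisms
$G^n\to G$. If $R$ is a Cartesian product of nonempty predicates, then a function
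is a polymorphism of $R$ if and only if it is a polymorphism of each factor.

\subsection{The Repair Theorem}

\begin{theorem}[Repair Theorem]\label{repair}
Let $G$ be a connected non-bipartite graph with a centred weighting $\mu$, and let
$H$ be any graph. For every $\e>0$ there is a $\delta>0$ such that, for all $n$,
every map $V^n\to V(H)$ of defect at most $\delta$ is within distance $\e$ of a
homomorphism $G^n\to H$. In particular, $(E(G),\mu)$ is stable.
\end{theorem}

\begin{proof}
Otherwise there are maps $f_i:V^{n_i}\to V(H)$ with defects tending to zero, none
of which is within distance $\e$ of a homomorphism. The defect of $f_i$ is
positive, so it is at least $c^{n_i}$, where $c$ is the smallest weight of an edge.
Hence $n_i\to\infty$.

We reorder the coordinates and define $p_x$ and $L$ as in Section \ref{limit}. By
Lemma \ref{lists} and Theorem \ref{approx} there is a homomorphism
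$\psi:G^k\to\widehat H$ such that $L(x)=\psi(x_{\leq k})$ outside a set of measure
at most $\e/2$. For $n_i\geq k$ let $g_i(x)=f_i(x)$ if
$f_i(x)\in\psi(x_{\leq k})$. Otherwise let $g_i(x)$ be any element of
$\psi(x_{\leq k})$. By the definition of $\widehat H$, the map $g_i$ is a
homomorphism to $H$. Moreover
$$\limo\,\pi^{n_i}\{f_i\neq g_i\}
=\int\sum_{\alpha\notin\psi(x_{\leq k})}p_x(\alpha)\,d\pi^{\bN}\leq\frac{\e}{2}\,,$$
since the integrand is at most $1$ and vanishes where $L(x)=\psi(x_{\leq k})$. This
is a contradiction.
\end{proof}

\begin{corollary}
The conclusion of Theorem \ref{repair} holds for a connected non-bipartite graph
$G$ in each of the following cases.
\begin{description}
\item[(i)] $G$ is vertex-transitive and $\mu$ is uniform.
\item[(ii)] $G=K_q$ with $q\geq3$, and $\mu$ is any weighting.
\item[(iii)] Every vertex of $G$ has a loop, and $\mu$ is any weighting.
\item[(iv)] Some vertex of $G$ is adjacent to all vertices, itself included, and
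$\mu$ is any weighting.
\end{description}
\end{corollary}

\begin{proof}
The measure $\mu$ shows that $\pi$ is adjacent to itself. In (i) and (ii) let $h$
be a uniformly random automorphism, so that $h(a)$ is uniform. In (i) this is the
measure $\pi$. In (ii), by the weighted form of Hall's theorem, it is enough to
check that $|U|/q\leq\pi(N(U))$ for each nonempty $U\subseteq V$. If $|U|\geq2$,
then $N(U)=V$. If $U=\{a\}$, then $\pi(N(U))=1-\pi(a)\geq1/2$, since there is no
loop at $a$. In (iii) let $h$ be a constant map whose value has distribution $\pi$.
In (iv) let $h$ be the constant map to the given vertex.
\end{proof}

Taking $G=K_q$ and $H=K_r$, we see that an $r$-colouring of $K_q^n$ with few
monochromatic edges can be made proper by recolouring few vertices, without using
a new colour.

\subsection{A counterexample on three letters}

\begin{theorem}\label{three}
Over every finite alphabet with at least three letters there is a pair $(R,\mu)$
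with equal marginals which is not stable. More precisely, for every $n\geq 1$ there
is a function of defect at most $3^{-n}$ whose distance from every polymorphism is
at least $2/9$.
\end{theorem}

\begin{proof}
Let $\Sigma=\{-1,0,1\}$ and $R=R_1\times R_2\times R_3$, where
\begin{align*}
R_1&=\{(a,-a)\mid a\in\Sigma\}\,,\qquad R_2=\Sigma^2\setminus\{(0,-1)\}\,,\\
R_3&=\{(0,0,0,0)\}\cup\{(a,b,c,d)\in\{\pm1\}^4\mid abcd=1\}\,.
\end{align*}
On $R_1$ we take the uniform measure. On $R_2$ we give weight $1/6$ to $(0,0)$,
$(0,1)$ and $(\pm1,-1)$, and weight $1/12$ to the other four pairs. On $R_3$ we give
weight $1/3$ to the zero tuple and $1/12$ to the other eight tuples. All marginals
of the product $\mu$ of these measures are uniform.

Let $f(0)=0$. For $x\neq0$ let $f(x)=-x_j$, where $x_j$ is the first nonzero letter
of $x$. Then $f$ is a polymorphism of $R_1$ and of $R_3$. It can violate $R_2$ only
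if the first word is zero. So its defect is at most $3^{-n}$.

Let $g$ be a polymorphism of $R$. From $R_1$ we get $g(0)=0$. Then $R_2$ shows that
\begin{equation}\label{nonneg}
g(y)\neq-1\quad\text{for all }y\in\{0,1\}^n\,.
\end{equation}
Choose $y\in\{0,1\}^n$ with independent letters, each equal to $1$ with probability
$2/3$. Obtain $x$ and $x'$ from $y$ by multiplying its letters by independent
uniform signs, and let $x''$ be the coordinatewise product of $x$ and $x'$. Each of
the words $x,x',x''$ is uniform on $\Sigma^n$, and the columns of $(x,x',x'',y)$
lie in $R_3$. If $y\neq0$, then $f(x)f(x')f(x'')=-1$. If in addition $g$ agreed with
$f$ at all three words, then $R_3$ would force $g(y)=-1$, contrary to
(\ref{nonneg}). Hence the distance of $f$ and $g$ is at least
$(1-3^{-n})/3\geq2/9$.

For a larger alphabet $\Sigma'$ fix a surjection $\rho:\Sigma'\to\Sigma$. Let $R'$
be the preimage of $R$. Obtain $\mu'$ from $\mu$ by replacing the entries of a tuple
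by independent uniform preimages. The marginals are again equal. Let $f'$ be any
function with $\rho(f'(x))=f(\rho(x_1),\dots,\rho(x_n))$. It has the same defect as
$f$. Let $g'$ be a polymorphism of $R'$. For each $j$ and each $a\in\Sigma$ choose
$\sigma_j(a)\in\rho^{-1}(a)$ independently and uniformly. Then
$$g(x)=\rho\bigl(g'(\sigma_1(x_1),\dots,\sigma_n(x_n))\bigr)$$
is a polymorphism of $R$. Its expected distance from $f$ is at most the distance of
$g'$ from $f'$, which is therefore at least $2/9$.
\end{proof}

\subsection{Almost homomorphisms without homomorphisms}\label{nohom}

In the previous example some rows share information: they all know which
coordinates are zero. We now construct examples without this feature. To treat two
of them at once we use graphs with $s\in\{1,2\}$ kinds of edges.

A {\bf system} is a finite set with $s$ symmetric binary relations, whose elements
are called $i$-edges for $1\leq i\leq s$. Homomorphisms of systems map $i$-edges to
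$i$-edges, and products are defined coordinatewise. For $s=1$ a system is a graph.

Let $N$ be large. By Lemma \ref{random} of the Appendix there is a connected
non-bipartite graph $G$ without loops on a set $V$ of $N$ vertices, with all degrees
between $N^{1/10}/2$ and $2N^{1/10}$, which has the following property.
\begin{description}
\item[($*$)] If $Y\subseteq V$, $|Y|\geq N/5$, and $e:Y\to V$ has no fixed point,
then there is an edge $(a,b)$ with $a,b\in Y$ such that none of the pairs
$(e(a),b)$, $(a,e(b))$, $(e(a),e(b))$ is an edge.
\end{description}
Let $\pi_G$ be the marginal of the uniform weighting of $G$. Then
$\pi_G(a)\leq\eta:=4/N$ for all $a\in V$.

We define a system $\bA=(V;E_1,\dots,E_s)$. If $s=1$, let $E_1=E(G)$. If $s=2$, fix
distinct vertices $v_1,v_2$ and let
$$E_i=E(G)\cup(\{v_i\}\times V)\cup(V\times\{v_i\})\,.$$
The system $\bA^\sharp$ has as vertices the pairs $(a,c)\in V^2$ with $a\neq c$. Two
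vertices $(a,c)$ and $(b,d)$ form an $i$-edge if
$$(a,b)\in E_i\quad\text{and}\quad \{(c,b),(a,d),(c,d)\}\cap E_i\neq\emptyset\,.$$
For $s=1$ we denote this graph by $G^\sharp$. In both cases every edge of $G^\sharp$
is an $i$-edge of $\bA^\sharp$ for each $i$.

For a nonconstant word $p\in V^n$ let
$$\theta(p)=(p_1,p_j)\,,\quad\text{where $j$ is the first index with $p_j\neq p_1$.}$$
For a constant word let $\theta(p)=(p_1,c)$ with an arbitrary $c\neq p_1$.

\begin{lemma}\label{sharp}
\begin{description}
\item[(i)] If two nonconstant words form an $i$-edge of $\bA^n$, then their images
under $\theta$ form an $i$-edge of $\bA^\sharp$.
\item[(ii)] There is no homomorphism $\bA\to\bA^\sharp$.
\item[(iii)] The graph $G^\sharp$ is connected.
\end{description}
\end{lemma}

\begin{proof}
(i) Let the images be $(a,c)$ and $(b,d)$, where $c$ and $d$ are read at the
coordinates $j$ and $j'$. The first coordinate shows that $(a,b)\in E_i$. At the
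coordinate $\min(j,j')$ we see the pair $(c,b)$ if $j<j'$, the pair $(a,d)$ if
$j>j'$, and the pair $(c,d)$ if $j=j'$. This pair lies in $E_i$.

(ii) Suppose that $a\mapsto(h(a),c(a))$ is a homomorphism. Let $U=V$ if $s=1$, and
$U=V\setminus\{v_1,v_2\}$ if $s=2$. If $h$ moves at least half of $U$, let $Y$ be
the set of moved points of $U$ and let $e=h$. Otherwise let $Y$ be the set of fixed
points of $h$ in $U$ and let $e=c$. In both cases $e$ has no fixed point on $Y$.

If $s=1$, let $i=1$. If $s=2$, we choose $i$ and discard at most half of $Y$ so that
$v_i\notin e(Y)$. Then $|Y|\geq(N-2)/4\geq N/5$, and $E_i$ coincides with $E(G)$ on
$Y\cup e(Y)$. Let $(a,b)$ be the edge given by ($*$). In the first case
$(h(a),h(b))\notin E_i$. In the second case none of the pairs $(c(a),h(b))$,
$(h(a),c(b))$, $(c(a),c(b))$ lies in $E_i$. So the $i$-edge $(a,b)$ is not mapped to
an $i$-edge.

(iii) Let $F_b$ be the set of vertices of $G^\sharp$ with first entry $b$. Let
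$a\sim b$ in $G$, and choose a neighbour $c\neq a$ of $b$. Then $(a,c)\in F_a$ is
adjacent to every vertex of $F_b$. Thus each $F_b$ lies in one component, and this
component meets $F_a$ whenever $a\sim b$. Since $G$ is connected, so is $G^\sharp$.
\end{proof}

\begin{theorem}\label{gap}
For every $\eta_0>0$ there are connected graphs $G$ and $H$, with $G$ non-bipartite
and uniformly weighted, such that for every $n$ there is a map $V(G)^n\to V(H)$ of
defect at most $2\eta_0^{n-1}$, but there is no homomorphism $G^n\to H$.
\end{theorem}

\begin{proof}
Take $s=1$, $H=G^\sharp$, and $N$ so large that $\eta\leq\eta_0$. A random word is
constant with probability $\sum_a\pi_G(a)^n\leq\eta^{n-1}$. By
Lemma \ref{sharp}(i) the defect of $\theta$ is at most $2\eta^{n-1}$. The
restriction of a homomorphism $G^n\to H$ to the constant words would contradict
Lemma \ref{sharp}(ii).
\end{proof}

\subsection{Connected graphs and flexible predicates}

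Following \cite{AF}, we call $R\subseteq\Sigma^m$ {\bf flexible} if for each
$j\leq m$ there is a tuple in $R$ which remains in $R$ however its $j$-th entry is
changed.

\begin{theorem}[Main Theorem]\label{main}
Let $\eta_0>0$. There is a pair $(R,\mu)$ with equal marginals such that, for every
$n$, some function of defect at most $4\eta_0^{n-1}$ has distance at least
$1-\eta_0$ from every polymorphism. The pair can be chosen in either of the
following two ways.
\begin{description}
\item[(a)] $R$ is the edge set of a connected non-bipartite graph without loops, and
$\mu$ is uniform.
\item[(b)] $R$ is a flexible predicate of arity four.
\end{description}
\end{theorem}

We use the notation of Section \ref{nohom}, with $\eta\leq\eta_0$. We take $s=1$ for
(a) and $s=2$ for (b). Fix $r\geq1$ such that any two vertices of $G$, equal or not,
are joined by a walk of length exactly $r$.

We enlarge $\bA^\sharp$ to a system $\bB$. To each vertex $u$ of $\bA^\sharp$ we
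attach a new path with $r$ edges, and we put a loop at its far end $\ell_u$. The new
edges and loops are $i$-edges for each $i$. The vertices defined so far form the
{\bf main part} of $\bB$. If $s=2$, we add two further vertices $t_1,t_2$, each with
loops of both kinds, and we join $t_i$ to all vertices by $i$-edges.

Let $W$ be the vertex set of $\bB$. Let $B$ be the graph on $W$ whose edges are the
pairs that are $i$-edges for every $i$. By Lemma \ref{sharp}(iii), the components of
$B$ are the main part and, if $s=2$, the set $\{t_1,t_2\}$. Each component contains
a loop.

\begin{lemma}\label{escape}
The image of a homomorphism $\bA\to\bB$ either is contained in $\{t_1,t_2\}$ or
contains a vertex $\ell_u$.
\end{lemma}

\begin{proof}
Such a homomorphism maps edges of $G$ to edges of $B$, so its image lies in one
component of $B$. Suppose that it lies in the main part and avoids every $\ell_u$.
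For each $u$ choose a neighbour $u'$ of $u$ in $G^\sharp$. Fold the path attached to
$u$, with $\ell_u$ removed, onto the edge $(u,u')$. Composing with these folds we
obtain a homomorphism $\bA\to\bA^\sharp$, contrary to Lemma \ref{sharp}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\bP=\bA\times\bB$, with vertex set $\Sigma=V\times W$, and let $R_i$ be the set
of its $i$-edges. Each $R_i$ contains the edges of the graph $G\times B$. The uniform
weighting of $G\times B$ has marginal $\pi=\pi_G\times\pi_B$, where $\pi_B$ is the
marginal of the uniform weighting of $B$. A product of two connected non-bipartite
graphs is connected and non-bipartite. So every component of $G\times B$ is
non-bipartite.

If $s=1$, then $\bP=G\times B$ is connected and has no loops. We take $R=R_1$ with
the uniform measure. If $s=2$, then by Lemma \ref{weights} of the Appendix each
$R_i$ has a weighting $\mu_i$ with marginal $\pi$. We take $R=R_1\times R_2$ and
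$\mu=\mu_1\times\mu_2$. The vertex $(v_i,t_i)$ is joined to every vertex of $\bP$ by
an $i$-edge, so $R$ is flexible. In both cases all marginals are $\pi$, and the
polymorphisms of $R$ are the homomorphisms $\bP^n\to\bP$.

We write the elements of $\Sigma^n$ as pairs $(p,q)\in V^n\times W^n$, and define
$$f(p,q)=(p_1,\theta(p))\,.$$
By Lemma \ref{sharp}(i), the test can fail only if one of the $2s$ words has a
constant $p$-component. So the defect of $f$ is at most $2s\eta^{n-1}$.

Let $g$ be a polymorphism, and let $g_B:\bP^n\to\bB$ be its second component. Fix
$q\in W^n$. We claim that at most one vertex of $\bA^\sharp$ occurs among the values
$g_B(p,q)$, $p\in V^n$.

Define $z\in W^n$ as follows. If $q_j$ is a vertex $u$ of $\bA^\sharp$ or lies on
the path attached to $u$, let $z_j=\ell_u$. If $q_j\in\{t_1,t_2\}$, let $z_j=q_j$.
Each $z_j$ has loops of all kinds, so
$$\chi(a)=g_B\bigl((a,a,\dots,a),z\bigr)$$
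is a homomorphism $\bA\to\bB$. Using the loop at $z_j$, we can join $q_j$ to $z_j$ by
a walk of length exactly $r$ in $B$. By the choice of $r$, for all $p\in V^n$ and
$a\in V$ there is then a walk of length $r$ in $(G\times B)^n$ from $(p,q)$ to
$((a,\dots,a),z)$. Therefore
\begin{equation}\label{near}
\text{$g_B(p,q)$ is within distance $r$ of $\chi(a)$ in $B$, for all $p$ and $a$.}
\end{equation}
Now apply Lemma \ref{escape}. If $\chi$ maps into $\{t_1,t_2\}$, then by (\ref{near})
no value $g_B(p,q)$ lies in $\bA^\sharp$. Otherwise $\chi(a)=\ell_u$ for some $a$ and
$u$, and $u$ is the only vertex of $\bA^\sharp$ within distance $r$ of $\ell_u$. This
proves the claim.

The first entry of $\theta(p)$ is $p_1$. So for a fixed $q$ the equality
$g(p,q)=f(p,q)$ can hold for at most one value of $p_1$. Under $\pi^n$ the words $p$
and $q$ are independent, hence
$$\pi^n\{f=g\}\leq\max_{a\in V}\pi_G(a)\leq\eta\,.\qedhere$$
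\end{proof}

\noindent{\bf Remark:} By the theorem of \cite{AF} on flexible predicates, in case
(b) the tuple $(f,f,f,f)$ is close to a generalized polymorphism
$(g_1,g_2,g_3,g_4)$ when $n$ is large. Theorem \ref{main} shows that the functions
$g_j$ in that theorem cannot be chosen equal, even when the given functions and the
marginals are equal.

\section{Appendix on random graphs and weightings}

Here we prove the two auxiliary facts used in Section 3.

\begin{lemma}\label{random}
For all large $N$ there is a connected non-bipartite graph without loops on $N$
vertices which has all degrees between $N^{1/10}/2$ and $2N^{1/10}$ and satisfies
{\rm($*$)}.
\end{lemma}

\begin{proof}
Join each pair of distinct vertices independently with probability $N^{-9/10}$. With
probability tending to one the graph is connected, contains a triangle, contains no
$K_4$, and has all degrees in the stated range (see \cite{JLR}). Put
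$\Delta=2N^{1/10}$.

Fix $Y$ and $e$ as in ($*$). Consider the auxiliary graph on $Y$ which joins $a$ to
$e(a)$ whenever $e(a)\in Y$. None of its subgraphs has more edges than vertices, so
it is $3$-colourable. Hence there is a set $X\subseteq Y$ with $|X|\geq N/15$ and
$e(X)\cap X=\emptyset$.

Expose all pairs of the random graph which are not contained in $X$. Call a pair
$\{a,b\}\subseteq X$ free if none of $(e(a),b)$, $(a,e(b))$, $(e(a),e(b))$ is an
edge. The exposed pairs determine which pairs are free. Suppose that the exposed
graph has no $K_4$ and has maximum degree at most $\Delta$. At most $\Delta|X|$ pairs
are then excluded by the first two conditions. The pairs with $e(a)\sim e(b)$ form a
$K_4$-free graph on $X$, so by Tur\'an's theorem there are at most $|X|^2/3$ of them.
For large $N$ the number of free pairs is thus at least
$$\binom{|X|}{2}-\frac{|X|^2}{3}-\Delta|X|\geq\frac{|X|^2}{7}\geq\frac{N^2}{1600}\,.$$
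The conditional probability that none of them is an edge is at most
$\exp(-N^{11/10}/1600)$. There are at most $(N+1)^N$ choices of $Y$ and $e$, and the
union bound completes the proof.
\end{proof}

\begin{lemma}\label{weights}
Let $F\subseteq F'$ be graphs on the same vertex set, and suppose that every
component of $F$ is non-bipartite. For every weighting $\mu_0$ of $F$ there is a
weighting of $F'$ with the same marginal.
\end{lemma}

\begin{proof}
For an edge $(u,v)$ let $m_{uv}$ be the average of the point masses at $(u,v)$ and
$(v,u)$. For each vertex $a$ there is a closed walk of odd length in $F$ which starts
at $a$. The alternating sum of the measures $m_{uv}$ along this walk has the point
mass at $a$ as its marginal. So every signed measure on the vertices is the marginal
of a symmetric signed measure on the edges of $F$.

Let $\sigma$ be the uniform weighting of $F'$, and let $\tau$ be a symmetric signed
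measure on the edges of $F$ with the same marginal as $\sigma$. For small
$\gamma>0$ the measure $\mu_0+\gamma(\sigma-\tau)$ is the required weighting.
\end{proof}

\end{document}
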